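# The curvilinear strata of secant varieties of Veronese varieties have the expected dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballico and Bernardi attached to each partition of $t$ a subvariety of the $t$-th secant variety of the $d$-th Veronese embedding of $\mathbb P^m$, and computed its dimension for $t\le (d-1)/2$. For all $m\ge2$ and $d\ge6$ we prove their formula, for every partition, in the optimal range $t\le\binom{m+d}{m}/(m+1)$. We also prove generic uniqueness of the curvilinear scheme, except possibly for the last $2m-2$ values of $t$. The method is to study the linear differential equations satisfied by polynomials and their gradients along a generic curve.

## 1. Introduction

We work over $\mathbb C$. The proofs are valid over any algebraically closed field of characteristic zero. Let $n=n_d=\binom{m+d}{m}$, let $X=\nu_d(\mathbb P^m)\subset\mathbb P^{n-1}$, and let $\sigma_t$ be the $t$-th secant variety of $X$. We write $\langle Z\rangle$ for the span of $\nu_d(Z)$.

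Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $t$. The curvilinear subschemes of $\mathbb P^m$ with components of lengths $\lambda_1,\dots,\lambda_\ell$ form an irreducible variety $H_\lambda$ of dimension $(m-1)t+\ell$. The closure of the corresponding quasi-stratum of [BB] is
$$\Sigma_\lambda=\overline{\bigcup_{Z\in H_\lambda}\langle Z\rangle}\subset\sigma_t,\qquad \dim\Sigma_\lambda\le mt+\ell-1 .$$
If $\mu$ refines $\lambda$, then $\Sigma_\lambda\subset\Sigma_\mu$. We call $\Sigma_\lambda$ *identifiable* if its general point lies in $\langle Z\rangle$ for exactly one $Z\in H_\lambda$.

### Previous results

Theorem 1 of [BB] gives $\dim\Sigma_\lambda=mt+\ell-1$, and uniqueness of $Z$, for $t\le(d-1)/2$. Propositions 1–3 of [BB] give the dimensions of the three strata of codimension 1 and 2 in larger ranges. The best other results I know are these.

- For arbitrary $\lambda$, the catalecticant method [IK] gives dimension and identifiability for $t\le\binom{m+\lfloor (d-1)/2\rfloor}{m}$. For fixed $m$ and large $d$, this is a fraction of about $(m+1)/2^m$ of the optimal range.
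- The dimension is known for $\lambda=(1^t)$ [AH1], for $\lambda=(2^r)$ [AV], and for most $\lambda=(2^r,1^s)$ [Ba]. Identifiability for $(1^t)$ is treated in [COV]. For $(2^r,1^s)$ it is posed as a question in [Ba].
- Blomenhofer and Casarotti [BC1] show that the $q$-th secant variety of an invariant cone of dimension $N$ is nondefective if $qN\le n-N^2$. See [BC2] for joins. For $\lambda=(r^q)$ this needs $\dim\Sigma_{(r)}$ as an input, and it is vacuous once $N\ge\sqrt n$.
- For $m=2$, part (1) of the theorem below follows from Roé's maximal rank theorem [Ro].

### New results

**Main Theorem.** *Let $m\ge2$ and $d\ge6$, and let $\lambda$ be any partition of $t$, with $\ell$ parts.*

1. *If $(m+1)t\le n$, then $\dim\Sigma_\lambda=mt+\ell-1$. Thus $\Sigma_\lambda$ has codimension $t-\ell$ in $\sigma_t$.*
2. *If $(m+1)t\le n$ and $n-(mt+\ell)>2m(m-1)$, then $\Sigma_\lambda$ is identifiable. This applies to every $\lambda$ when $t\le \frac n{m+1}-2(m-1)$.*
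3. *Let $t$ be arbitrary. If $mt+\ell\le n-m^3$, then $\Sigma_\lambda$ is identifiable and has dimension $mt+\ell-1$. If $mt+\ell\ge n+m^3$, then $\Sigma_\lambda=\mathbb P^{n-1}$.*

*Distinct partitions covered by the identifiability statements give distinct varieties.*

The range in (1) is optimal, since beyond it the formula fails for $\lambda=(1^t)$.

For $\lambda=(t)$, part (3) shows that $X$ is osculating regular in the sense of [Ci], for all but at most $2m^2$ orders. It also shows that the least length of a connected curvilinear scheme whose span contains a general form lies between $(n-1)/m$ and $\lceil n/m\rceil+m^2$.

As in [BB], let $\sigma_t^\dagger$ be the set of points of border rank $t$ and rank $>t$ that lie in the span of a curvilinear scheme of length $t$.

**Corollary.** *Let $m\ge2$, $d\ge8$ and $2\le t\le n_{d-2}/(m+1)$. If $1\le t-\ell\le m$, a general point of $\Sigma_\lambda$ lies in $\sigma_t^\dagger$. The set $\sigma_t^\dagger$ is irreducible of dimension $(m+1)t-2$.*

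Our uniqueness statements concern general points. Uniqueness at every point already fails for $t=d+1$ [BB, Example 1]. We do not treat $d\le5$, and we do not determine the border rank on the deeper strata.

### Standard tools

A finite scheme is *independent in degree $e$* if it imposes independent conditions on forms of degree $e$. We use the following facts.

**(AH)** [AH1] A general union of $r$ double points of $\mathbb P^m$ has maximal rank in degree $e\ge4$, unless $e=4$ and $(m,r)$ is $(2,5)$, $(3,9)$ or $(4,14)$.

**(CM)** [CM] A general $Z\in H_\lambda$ imposes $\min(t,\dim V')$ conditions on any given vector space $V'$ of forms of one degree.

**(Reg)** If a finite scheme $Y$ is independent in degree $e$, then $\mathcal I_Y(e+1)$ is globally generated.

**(Horace)** [AH2, Lemma 2.3] Let $H$ be a hyperplane and $Y$ a finite scheme, with $\deg(Y\cap H)+\epsilon=h^0(\mathcal O_H(d))$ and $\deg Y+(m+1)\epsilon=n$. Let $Q_1,\dots,Q_\epsilon\in H$ be general. Suppose that:

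- no nonzero form of degree $d$ on $H$ vanishes on $(Y\cap H)\cup\{Q_1,\dots,Q_\epsilon\}$;
- no nonzero form of degree $d-1$ on $\mathbb P^m$ vanishes on $\operatorname{Res}_HY\cup\bigcup_i(2Q_i\cap H)$.

Then no nonzero form of degree $d$ vanishes on the union of $Y$ and $\epsilon$ general double points.

From now on $m\ge2$ and $d\ge6$. Put
$$E=m\binom m2,\qquad \kappa=m^2-3m+4 .$$
We will use the inequalities
$$n>m\kappa d,\qquad n>\tfrac12m^2(m+1)^2=(m+1)(E+m^2).\tag{1}$$

Since $n_d/d$ increases with $d$, it suffices to check these for $d=6$. For $m=2,3,4,5$ the second reads $28>18$, $84>72$, $210>200$, $462>450$. It persists because $\frac{m+7}{m+1}\ge(\frac{m+2}m)^2$ for $m\ge5$. The first reads $28>24$ for $m=2$. For $m\ge3$ it follows from the second, since $m(m+1)^2-12\kappa=(m-3)(m^2-7m+16)\ge0$.

## 2. Reduction to one generic jet

Use affine coordinates $(x,y)$, with $y=(y_1,\dots,y_{m-1})$. The indices $a,c$ always run from $1$ to $m-1$. Let $V$ be the space of polynomials of degree $\le d$, and write $f_a=\partial f/\partial y_a$.

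For a curvilinear scheme $Z$, let $Z^\sharp$ be defined by the functions that lie in $\mathcal I_Z$ together with all their first derivatives. If a component of $Z$ has ideal $(s^r,z_1,\dots,z_{m-1})$ in formal coordinates, the corresponding component of $Z^\sharp$ has ideal $(s^{r+1},s^rz_a,z_az_c)$. So $\deg Z^\sharp=mt+\ell$ for $Z\in H_\lambda$. Put $U(Z)=H^0(\mathcal I_{Z^\sharp}(d))\subset V$.

Let $\mathcal P$ be the affine space of tuples $(g,x_1,\dots,x_\ell)$, where $x_i\in\mathbb C$ and $g\in\mathbb C[x]^{m-1}$ has degree below a sufficiently large bound. If the $x_i$ are distinct, the divisor $\sum\lambda_ix_i$ on the curve $y=g(x)$ is an element $Z\in H_\lambda$. A general element of $H_\lambda$ arises in this way. The space $U(Z)$ is defined by
$$f(x,g(x))\equiv0\ \bmod\prod_i(x-x_i)^{\lambda_i+1},\qquad f_a(x,g(x))\equiv0\ \bmod\prod_i(x-x_i)^{\lambda_i}.\tag{2}$$
A dense subset of the cone over $\Sigma_\lambda$ is parametrized by the functionals
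$$f\longmapsto\sum_i\sum_{j<\lambda_i}\tau_{ij}\,\frac{d^j}{dx^j}f(x,g(x))\Big|_{x=x_i}.$$

**Lemma 1.** *If the $x_i$ are distinct and all $\tau_{i,\lambda_i-1}\ne0$, the differential of this parametrization has image $U(Z)^\perp$. Hence $\dim\Sigma_\lambda+1=\operatorname{codim}U(Z)$ for general $Z$.*

*Proof.* Varying the $\tau_{ij}$ gives the derivatives of $f(x,g(x))$ at $x_i$ of order $<\lambda_i$. Varying $x_i$ adds the derivative of order $\lambda_i$. Varying $g$ by $w$ replaces $f$ by $\sum w_af_a$. The jets of $w$ at the $x_i$ are arbitrary, so by triangularity this gives exactly the derivatives of the $f_a(x,g(x))$ at $x_i$ of order $<\lambda_i$. The last claim follows by generic smoothness. ∎

Let $K=\mathbb C(x,\,y_a^{(j)}:j\ge0)$, where the $y_a^{(j)}$ are independent variables and $y_a^{(0)}=y_a$. It carries the derivation $D$ with $Dx=1$ and $Dy_a^{(j)}=y_a^{(j+1)}$, whose field of constants is $\mathbb C$.

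Let $\mathcal V=\operatorname{Hom}_{\mathbb C}(V,K)$. This is an $n$-dimensional $K$-space, and derivations of $K$ act on it by composition. Define elements of $\mathcal V$ by
$$\phi_0(f)=f,\qquad\phi_a(f)=f_a,\qquad\phi_{ac}(f)=f_{ac},$$
and for $b,t\ge0$ put
$$W(b,t)=\operatorname{span}_K\{D^j\phi_0\ (j<b),\ \ D^j\phi_a\ (j<t)\}.$$
By the Wronskian criterion, $\phi_0,\dots,D^{n-1}\phi_0$ is a basis of $\mathcal V$. In particular, a $D$-stable subspace containing $\phi_0$ equals $\mathcal V$.

**Lemma 2.** $\dim\Sigma_\lambda+1\ge\dim_KW(t+\ell,t)$.

*Proof.* Taking remainders in (2) gives a matrix whose entries are polynomial functions on all of $\mathcal P$. At a general point of the locus $x_1=\dots=x_\ell$, its rank is $\dim_K W(t+\ell,t)$. Apply semicontinuity and Lemma 1. ∎

## 3. Relations and their variations

Let $K[D]$ be the ring of linear differential operators. For $P=(P_0,\dots,P_{m-1})\in K[D]^m$, put
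$$P\phi=P_0\phi_0+\sum_cP_c\phi_c,\qquad P\phi^{[a]}=P_0\phi_a+\sum_cP_c\phi_{ac}.$$
We say that $P$ has *size* $(b,t)$ if $\operatorname{ord}P_0<b$ and all $\operatorname{ord}P_c<t$. The least such pair of nonnegative integers is its *exact size*.

A *relation* is a $P$ with $P\phi=0$. Let $R(b,t)$ be the space of relations of size $(b,t)$. Then
$$\dim W(b,t)=b+(m-1)t-\dim R(b,t).$$

Put $SP=Px-xP$. The map $S$ is $K$-linear on both sides, and $S(D^j)=jD^{j-1}$.

Let $\partial_{a,k}=\partial/\partial y_a^{(k)}$. We have $[\partial_{a,k},D]=\partial_{a,k-1}$, where $\partial_{a,-1}=0$. Hence
$$\partial_{a,k}D^jf=\binom jkD^{j-k}f_a\qquad(f\in\mathbb C[x,y]).\tag{3}$$
Letting $\partial_{a,k}$ act on the left coefficients of $P$, we get
$$\partial_{a,k}(P\phi)=(\partial_{a,k}P)\phi+\tfrac1{k!}(S^kP)\phi^{[a]}.\tag{4}$$
Define
$$\mathcal M(b,t)=\{P\in K[D]^m:\ (S^kP)\phi^{[a]}\in W(b,t)\text{ for all }k\ge0\text{ and all }a\}.$$
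By (4), $R(b,t)\subset\mathcal M(b,t)$.

The next lemma is a version of the Gérard–Levelt saturation of a lattice under a regular singular connection [GL]. Its point is that the loss $m-1$ does not depend on the order of $P$.

**Lemma 3.** *Let $P\in\mathcal M(b,t)$, and write $P=\sum_jD^jq_j$ with coefficients $q_j\in K^m$ on the right. Then $D^iq_j\in\mathcal M(b+m-1,t+m-1)$ whenever $0\le i\le j$.*

*Proof.* Each $\mathcal M(b,t)$ is an $S$-stable left $K$-space. It is also a right $K$-space, because $P\rho=\sum_k\frac{D^k(\rho)}{k!}S^kP$ for $\rho\in K$. From $S^k(DP)=DS^kP+kS^{k-1}P$ we get $D\mathcal M(b,t)\subset\mathcal M(b+1,t+1)$.

Identify $K[D]^m$, as a right $K$-space, with $K[z]^m$ by $D^jq\mapsto qz^j$. Left multiplication by $D$ becomes multiplication by $z$, and $S$ becomes $d/dz$. Put $\theta=zS$ and
$$N=\sum_{i<m}K[S]\,\theta^iP=\sum_{i<m}\theta^iK[S]\,P .$$
The two sums agree because $[\theta,S^k]=-kS^k$. Since $\theta^i$ is a combination of the $z^jS^j$ with $j\le i$, we have $N\subset\mathcal M(b+m-1,t+m-1)$.

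A polynomial $p\in K[z]$ and its derivatives span all polynomials of degree $\le\deg p$. So $(\theta-u)p=0$ for some $u\in K[S]$. Killing the $m$ components of $P$ one after another, we find $u_i\in K[S]$ with
$$(\theta-u_m)\cdots(\theta-u_1)P=0.$$
Thus $\theta^mP\in N$, and $N$ is stable under $\theta$ and $S$. The terms $q_jz^j$ of $P$ lie in distinct eigenspaces of $\theta$, so each lies in $N$. So do their derivatives. ∎

**Lemma 4.** *Suppose $P\in R(b,t)$, $\operatorname{ord}P_0=b-1$ and $b\ge t+m$. Then $W(b+m-1,t+m-1)=\mathcal V$.*

*Proof.* Call this space $W$. We have $q_{b-1}=(\rho,0,\dots,0)$ with $\rho\neq0$. By Lemma 3 and right multiplication by $\rho^{-1}$, we get $D^i\phi_a\in W$ for $i\le b-1$. In particular $D^{t+m-1}\phi_a\in W$. The relation $D^mP$ now gives $D^{b+m-1}\phi_0\in W$. So $W$ is $D$-stable. ∎

## 4. Stationarity

Put $W_t=W(t+m,t)$ and $R_t=R(t+m,t)$. Note that $R_0=0$.

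For $t\ge1$, the *leading vector* of $P\in R_t$ consists of the left coefficient of $D^{t+m-1}$ in $P_0$ and the left coefficients of $D^{t-1}$ in the $P_a$. Let $L_t\subset K^m$ be the space of leading vectors. Replacing $P$ by $DP$ shows that $L_t\subset L_{t+1}$. Moreover
$$\dim R_t-\dim R_{t-1}=\dim L_t,\qquad \dim W_t-\dim W_{t-1}=m-\dim L_t.\tag{5}$$

The next proposition is an analogue, for a single jet, of the stationarity arguments of Ådlandsvik, Nenashev and Blomenhofer–Casarotti (see [BC1]). Those arguments exchange general points with one another. Here Lemma 3 replaces the exchange.

**Proposition 5.** *If $0\ne L_t=L_{t+m}$, then $L_t=K^m$. Consequently $\dim L_t$ takes each of the values $1,\dots,m-1$ at most $m$ times.*

*Proof.* Put $L=L_t$. By (5) it suffices to prove $W_{t+m-1}=\mathcal V$. If some vector of $L$ has nonzero $0$-th coordinate, this follows from Lemma 4. So assume $L\subset0\oplus K^{m-1}$, and regard $L$ as a subspace of $K^{m-1}$.

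**Step 1: $L$ is stable under $\partial_{a,k}$ for $k\ge m$.**

Let $P=\sum D^jq_j\in R_t$ have leading vector $e$, and put $Q=D^mP\in R_{t+m}$. For $k\ge m$, the operator $S^kQ$ is a combination of terms $D^iq_j$ with $i\le j$. Lemma 3 gives $(S^kQ)\phi^{[a]}\in W_{t+m-1}$. By (4), $(\partial_{a,k}Q)\phi\in W_{t+m-1}$.

So we can subtract lower order terms from $\partial_{a,k}Q$ to get an element of $R_{t+m}$ with leading vector $\partial_{a,k}e$. Hence $\partial_{a,k}e\in L_{t+m}=L$.

**Step 2: $y''\in L$.**

Consider a vector field
$$\xi=\alpha(x)\partial_x+(\Theta(x)y+\beta(x))\cdot\partial_y,$$
where $\Theta$ is a square matrix, and suppose that $\xi+\eta(x)$ preserves $V$. Prolong $\xi$ to the derivation $\tilde\xi$ of $K$ determined by $[\tilde\xi,D]=-\alpha'D$. For $\psi\in\mathcal V$ put $\Xi\psi=\tilde\xi\circ\psi-\psi\circ(\xi+\eta)$. Then
$$\Xi(\rho\psi)=\tilde\xi(\rho)\psi+\rho\,\Xi\psi,\qquad[\Xi,D]=-\alpha'D,$$
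$$\Xi\phi_0=-\eta\phi_0,\qquad\Xi\phi_a=-\eta\phi_a-\sum_c\Theta_{ca}\phi_c .$$
Applying $\Xi$ to a relation in $R_t$ with leading vector $e$ therefore gives one with leading vector $\tilde\xi e-\Theta e-(\eta+(t-1)\alpha')e$. So $L$ is stable under $\nabla_\xi=\tilde\xi-\Theta$.

Take for $\xi$ the fields $\partial_x$, $\partial_{y_a}$, $x\partial_{y_a}$ and $(\Theta y)\cdot\partial_y$ with $\Theta$ constant. The resulting operators $\nabla_\xi$, and the $\partial_{a,k}$ with $k>m$, preserve $L$. They all kill the basis $y^{(2)},\dots,y^{(m)}$ of $K^{m-1}$.

Write $L$ in reduced row echelon form with respect to this basis. Differentiating a row gives a vector of $L$ that vanishes in every pivot position, hence is zero. So the entries are killed by $\partial/\partial x$, by $\partial_{a,k}$ for $k\notin[2,m]$, and by the action of $\mathfrak{gl}_{m-1}$ on the invertible matrix $(y^{(2)},\dots,y^{(m)})$. They are therefore constants. Thus, in this basis, $L$ is defined over $\mathbb C$.

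Finally take $\xi=x^2\partial_x+xy\cdot\partial_y$ and $\eta=-d\cdot x$. Induction on $j$ gives
$$\nabla_\xi\, y^{(j)}=-2jx\,y^{(j)}-j(j-2)\,y^{(j-1)}.$$
Suppose $\sum_{j=2}^m\tau_jy^{(j)}\in L$ with $\tau_j\in\mathbb C$. Since $L$ is defined over $\mathbb C$, it follows that $\sum_j j(j-2)\tau_jy^{(j-1)}\in L$. Starting from a nonzero vector and iterating, we get $y''\in L$.

**Step 3: conclusion.**

Put $A=m-1$. Let $t'\ge t$ be minimal with $t'+2A>\kappa d$, and put
$$T=t'+A,\qquad B=T+A,\qquad W=W(B,T).$$
Since $(0,y'')\in L_{t'}$, there is a relation of size $(t'+A,t')$ whose right coefficient $q_{t'-1}$ has the form $(\rho,y'')$. Also $D^i(\rho\phi_a)\in W$ for $i<T$. So Lemma 3 gives
$$D^i\Big(\sum_cy_c''\phi_{ac}\Big)\in W\qquad(i<T-A).\tag{6}$$

For $\psi$ in $K$ or $\mathcal V$, write $\hat\psi=\sum_j D^j\psi\,s^j/j!$. This operation respects products. For $w\in K[[s]]^{m-1}$ with $w_a=\sum_k w_{a,k}s^k/k!$, let $\delta_w=\sum w_{a,k}\partial_{a,k}$. This is a derivation of $K$. Letting it act on series coefficientwise, and using (3), we have
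$$\delta_w\hat y=w,\qquad\delta_w\hat\phi_0=\sum_cw_c\hat\phi_c,\qquad\delta_w\hat\phi_a=\sum_cw_c\hat\phi_{ac}.$$

Let $M=\{w:\delta_wW\subset W\}$. Thus $w\in M$ if and only if, in $(\mathcal V/W)[[s]]$,
$$\sum_cw_c\hat\phi_c\equiv0\bmod s^B,\qquad\sum_cw_c\hat\phi_{ac}\equiv0\bmod s^T\quad\text{for all }a.$$
So $M$ is a $K[[s]]$-module. It contains $v=s^A\hat y''$, by (6) and because $\hat\phi_c\equiv0\bmod s^T$. It is also closed under the bracket $[v,w]=\delta_vw-\delta_wv$, since $[\delta_v,\delta_w]=\delta_{[v,w]}$.

Put $p_r=A+1+(r-2)(A-1)$. We claim that $s^{p_r}\hat y^{(r)}\in M$ for $2\le r\le m$. This is clear for $r=2$. Assume it up to some $r<m$, so that $A\ge2$. Then
$$\begin{aligned}[v,s^{p_r}\hat y^{(r)}]&=s^{p_r}\partial_s^r(s^A\hat y'')-s^A\partial_s^2(s^{p_r}\hat y^{(r)})\\&=(rA-2p_r)\,s^{p_{r+1}}\hat y^{(r+1)}+\sum_{j=2}^r\tau_j\,s^{p_r+A-j}\hat y^{(r+2-j)}\end{aligned}$$
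for some integers $\tau_j$. The last sum lies in $M$, because $p_r+A-j-p_{r+2-j}=(j-1)(A-2)\ge0$. Also $2p_r-rA=2+(r-2)(A-2)\ne0$. This proves the claim.

Now $p_r\le p_m=\kappa$, and $\hat y^{(2)},\dots,\hat y^{(m)}$ is a basis of $K[[s]]^{m-1}$. Hence $M\supset s^\kappa K[[s]]^{m-1}$, and $W$ is stable under every $\partial_{a,\kappa}$.

Apply these derivations repeatedly to the $D^j\phi_0$ with $j<B$. By (3), $W$ contains $f\mapsto D^i\partial_y^{\omega} f$ for every multi-index $\omega$ with $i+\kappa|\omega|<B$. Since $B>\kappa d$, this includes all cases with $i+|\omega|\le d$. By induction on $i$, the space $W$ contains all the functionals $f\mapsto\partial_x^i\partial_y^\omega f$ with $i+|\omega|\le d$. These form a basis of $\mathcal V$, so $W=\mathcal V$.

If $t'>t$, then $B=\kappa d+1$. As $R(B,T)\neq0$, this gives
$$n\le B+(m-1)T-1=m\kappa d+A-A^2\le m\kappa d,$$
contrary to (1). So $t'=t$, and $\mathcal V=W\subset W_{t+m-1}$. ∎

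**Theorem 6.** *Let $b>t\ge0$ and $\Lambda=b+(m-1)t$.*

*(i) If $mt+E<n$ and $\Lambda+m(m-2)<n$, then $R(b,t)=0$.*

*(ii) If $\Lambda\ge n+E+m(m-1)$, then $W(b,t)=\mathcal V$.*

*Proof.* (i) Suppose $0\ne P\in R(b,t)$ has exact size $(b_0,t_0)$.

If $b_0\ge t_0+m$, Lemma 4 gives $W(b_0+m-1,t_0+m-1)=\mathcal V$. The $m$ relations $P,DP,\dots,D^{m-1}P$ are independent. So $n\le\Lambda+m(m-1)-m$, a contradiction.

Otherwise $P\in R_t$. Let $t_1\le t$ be minimal with $L_{t_1}\ne0$. Then $\dim W_{t_1-1}=mt_1$. By (5) and Proposition 5,
$$n=mt_1+\sum_{i\ge t_1}(m-\dim L_i)\le mt+m\big(1+\dots+(m-1)\big)=mt+E,$$
again a contradiction.

(ii) Suppose $W(b,t)\ne\mathcal V$, so that $b<n$. If $t<m-1$, then $\Lambda<n+(m-1)^2$, contrary to the hypothesis.

Otherwise put $b'=b-m+1$ and $t'=t-m+1$. By Lemma 4, every nonzero relation of size $(b',t')$ has exact size $(b_0,t_0)$ with $b_0<t_0+m$. So $R(b',t')\subset R_{t'}$.

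Since $W_{t'}\subset W(b,t)\ne\mathcal V$, no $L_i$ with $i\le t'$ equals $K^m$, as otherwise $W_{i-1}$ would be $D$-stable. Hence $\dim R_{t'}\le E$ by (5) and Proposition 5. Therefore
$$n>\dim W(b',t')\ge\Lambda-m(m-1)-E,$$
a contradiction. ∎

## 5. Identifiability

For $e\in K^{m-1}$ put $h_a(e)=\sum_ce_c\phi_{ac}$.

**Lemma 7.** *Let $b>t\ge0$ and suppose $R(b+m,t+m)=0$. If $h_a(e)\in W(b,t)$ for all $a$, then $e=0$.*

*Proof.* Take a counterexample with $t$ minimal. Let $J$ be the span of the $h_a(e)$, so that $J\subset W(b,t)$ and $\dim J\le m-1$. Write
$$\psi:=\sum_{a,c}e_ae_c\phi_{ac}=P\phi,$$
where $P$ has exact size $(b_0,t_0)$, with $b_0\le b$ and $t_0\le t$. For $k\ge1$ we have $\partial_{a,k}\psi=2\sum_c(\partial_{a,k}e_c)h_c(e)\in J$. So (4) gives
$$(S^kP)\phi^{[a]}\in W(b_0,t_0)+J\qquad(k\ge1).\tag{7}$$
In particular $SP\in\mathcal M(b,t)$.

*First, $t_0\le m+1$.* Suppose $t_0\ge m+2$. The right coefficient of $D^{t_0-2}$ in $SP$ has the form $(\rho,v)$ with $v\neq0$. As in (6), Lemma 3 gives
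$$D^ih_a(v)\in W(b+m-1,t+m-1)\qquad(0\le i\le m).$$
If $\chi$ and $D\chi$ both lie in $W(b',t')$, where $b',t'\ge1$ and $R(b'+1,t'+1)=0$, then comparing top coefficients shows that $\chi\in W(b'-1,t'-1)$. Using this $m$ times, we get $h_a(v)\in W(b-1,t-1)$ for all $a$. This contradicts the minimality of $t$.

*Second, $b_0\le t_0+m+2$.* For $k\ge m+1$ we have $(S^kP)\phi^{[a]}=(S^kP_0)\phi_a$. For $k<b_0$ the operator $S^kP_0$ has order exactly $b_0-1-k$. So (7) gives $D^i\phi_a\in W(b_0,t_0)+J$ for all $i\le b_0-m-2$.

If $b_0\ge t_0+m+3$, this applies to the $2(m-1)$ elements $D^{t_0}\phi_a$ and $D^{t_0+1}\phi_a$. They are independent modulo $W(b_0,t_0)$, because $R(b_0,t_0+2)=0$. This contradicts $\dim J\le m-1$.

We have shown that $\psi\in W(2m+3,m+1)$. Regard $\mathcal V$ as the $K$-dual of $K\otimes V$. Let $Z\subset\mathbb A^m_K$ be the curvilinear scheme given by $s\mapsto(x+s,\hat y(s))$ modulo $s^{m+2}$. By the Wronskian criterion, $Z$ is independent in degree 2. By (Reg) it is cut out by cubics.

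The vector $(0,e)$ is not tangent to $Z$. So some cubic $G$ vanishing on $Z$ has $\sum e_aG_a\ne0$ at the support of $Z$. Since $d\ge6$, we have $G^2\in K\otimes V$. This polynomial is killed by $W(2m+3,m+1)$, whereas $\psi(G^2)=2(\sum e_aG_a)^2\ne0$. This is a contradiction. ∎

Call $\lambda$ *good* if $R(t+\ell+m,t+m)=0$. By Lemma 2, a good $\lambda$ has $\dim\Sigma_\lambda=mt+\ell-1$. The second half of the next proof follows the tangency argument of Chiantini and Ciliberto [CC].

**Proposition 8.** *If $\lambda$ is good, then $\Sigma_\lambda$ is identifiable. Distinct good partitions give distinct varieties.*

*Proof.* We first show that $Z\mapsto U(Z)$ is generically finite on $H_\lambda$. At a general point of $\mathcal P$, the following hold for each $i$.

(a) The coefficient of $(x-x_i)^{\lambda_i+1}$ in $f(x,g(x))$ and the coefficients of $(x-x_i)^{\lambda_i}$ in the $f_a(x,g(x))$ are $m$ independent functionals on $U(Z)$.

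(b) The matrices $(f_{ac}(x_i,g(x_i)))$, for $f\in U(Z)$, have no common nonzero kernel vector.

For (a), apply the proof of Lemma 2 with $\lambda_i$ increased by one. For (b), note that the solutions of (2) form a vector bundle on the open subset of $\mathcal P$ where (2) has rank $mt+\ell$. On this subset (b) is an open condition. By Lemma 7 it holds at a general point of the locus $x_1=\dots=x_\ell$.

Let $(w,\alpha_1,\dots,\alpha_\ell)$ be a tangent vector to $\mathcal P$ along which $U(Z)$ is constant to first order. Fix $i$, put $s=x-x_i$, and write $[s^j]$ for the coefficient of $s^j$. Differentiating the first condition in (2) gives, for all $f\in U(Z)$,
$$(\lambda_i+1)\alpha_i\,[s^{\lambda_i+1}]f(x,g(x))+\sum_aw_a(x_i)\,[s^{\lambda_i}]f_a(x,g(x))=0.$$
So $\alpha_i=0$ by (a). The second condition in (2) then gives $\sum_cf_{ac}(x,g(x))w_c\equiv0\bmod s^{\lambda_i}$. Applying (b) to the lowest coefficient of $w$, we get $w\equiv0\bmod s^{\lambda_i}$. Thus $Z$ is constant to first order, which proves generic finiteness.

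Now let $\mu$ be good with $\Sigma_\mu=\Sigma_\lambda=:\Sigma$. We allow $\mu=\lambda$. Choose a dense open set $H_\mu^\circ\subset H_\mu$ such that $Z'\mapsto U(Z')$ has finite fibres on it, and such that for each $Z'\in H_\mu^\circ$:

- $Z'$ has the form used in Lemma 1, and $\operatorname{codim}U(Z')=\dim\Sigma+1$;
- $\mathcal I_{Z'}(d)$ is globally generated.

The last condition can be met by (CM) and (Reg), since $|\mu|\le n/m\le n_{d-1}$.

Let $p\in\Sigma$ be general. By a dimension count, every $Z'\in H_\mu$ with $p\in\langle Z'\rangle$ lies in $H_\mu^\circ$, and $p$ is not in the span of a proper subscheme of $Z'$. By Lemma 1, $U(Z')^\perp$ is then the affine tangent space of $\Sigma$ at $p$.

Take $Z\in H_\lambda$ general and $p\in\langle Z\rangle$ general. Every $Z'$ as above satisfies $U(Z')=U(Z)$, so it belongs to a finite set depending only on $Z$. Since $p$ is general in $\langle Z\rangle$, we get $\langle Z\rangle\subset\langle Z'\rangle$. Global generation gives $Z\subset Z'$. A strict inclusion would give $\deg Z^\sharp<\deg Z'^\sharp$, but both degrees equal $\dim\Sigma+1$. So $Z'=Z$ and $\mu=\lambda$. ∎

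**Proof of parts (2) and (3) of the Main Theorem.** By Theorem 6(i), $\lambda$ is good if
$$mt+m^2+E<n\qquad\text{and}\qquad mt+\ell+2m(m-1)<n .$$
In part (2), the second inequality is assumed. The first follows from $mt\le\frac{m}{m+1}n$ and the inequalities (1).

If $mt+\ell\le n-m^3$, both hold because $m^2+E\le m^3$ and $2m(m-1)<m^3$. In either case Proposition 8 applies, and it also gives the assertion on distinct partitions.

The filling statement follows from Lemma 2 and Theorem 6(ii), since $E+m(m-1)\le m^3$. ∎

## 6. Proof of part (1) of the Main Theorem

By Lemma 1, we must show that $Z^\sharp$ is independent in degree $d$ for general $Z\in H_\lambda$. Adding parts equal to 1, we may assume $t=\lfloor n/(m+1)\rfloor$. Put $\gamma=t-\ell$.

By (1) we have $mt+E<n$. Also $mt+\ell\le n-\gamma$. So if $\gamma>m(m-2)$, Theorem 6(i) and Lemma 2 finish the proof. If $\gamma=0$, use (AH). This settles $m=2$.

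We now argue by induction on $m$, and assume $m\ge3$ and $\gamma\le m(m-2)$. We specialize all nonreduced components into a hyperplane, in the spirit of [BCGI].

**Numerical preparation.** Write
$$h=\binom{m+d-1}{m-1}=mu+\epsilon,\qquad0\le\epsilon<m .$$
By (1) in dimension $m-1$, we have $h/m>m(m-1)^2/2\ge2m(m-2)$. So $u\ge2m(m-2)\ge\max(2\gamma,\epsilon)$. It follows that
$$(m+1)(t-u)\le n_{d-1}+\epsilon-u\le n_{d-1}.\tag{8}$$
Next,
$$n_{d-1}-n_{d-2}-\frac hm=\frac{(m-1)(d-1)}{md}\binom{m+d-2}{m-1}\ge\frac{(m^2-1)(m+2)(m+3)(m+4)}{144}.$$
The right side is at least $\frac{35}{24}(m^2-1)\ge m^2+2$. Using $(m+1)t\ge n-m$, we obtain
$$(m+1)(t-u-\epsilon)\ge n_{d-1}-u-m^2\ge n_{d-2}+2.\tag{9}$$

**The specialization.** The parts of $\lambda$ larger than 1 have sum at most $2\gamma\le u$. So $\lambda=(\mu,1^{t-u})$ with $|\mu|=u$. Fix a hyperplane $H$, and choose the following, all general:

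- a curvilinear scheme $Z_1\subset H$ of type $\mu$;
- a union $\Delta$ of $t-u-\epsilon$ double points of $\mathbb P^m$;
- a set $F$ of $\gamma$ points of $H$, and further points $Q_1,\dots,Q_\epsilon\in H$;
- a set $F'$ of $n-(m+1)t$ points of $\mathbb P^m$.

Put $Y=Z_1^\sharp\cup\Delta\cup F\cup F'$. Then $\deg Y+(m+1)\epsilon=n$. The local equations in §2 show that $\operatorname{Res}_HZ_1^\sharp=Z_1$, and that $Z_1^\sharp\cap H$ is the $\sharp$-scheme of $Z_1$ formed inside $H$. The latter has degree $mu-\gamma$.

**The trace.** Since $mu\le h$, the scheme $Z_1^\sharp\cap H$ is independent in degree $d$ by induction. Adding the $\gamma+\epsilon$ general points of $F\cup\{Q_1,\dots,Q_\epsilon\}$ leaves no nonzero form of degree $d$ on $H$.

**The residual.** Put $\Delta'=\Delta\cup\bigcup_i(2Q_i\cap H)$. Since $\epsilon<m$, this scheme is contained, up to a projectivity, in a general union of $t-u$ double points. By (8) and (AH) it is independent in degree $d-1\ge5$. Hence $V'=H^0(\mathcal I_{\Delta'}(d-1))$ has dimension $u+|F'|$.

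The kernel of the restriction of $V'$ to $H$ is $H^0(\mathcal I_\Delta(d-2))$. This vanishes by (9) and (AH), because the three exceptions in (AH) have $(m+1)r\le n_4+1$. By (CM) on $H$, the scheme $Z_1$ imposes $u$ conditions on $V'$. The general points of $F'$ impose the remaining ones. So no nonzero form of degree $d-1$ vanishes on $Z_1\cup\Delta'\cup F'$.

By (Horace), the union of $Y$ and $\epsilon$ general double points lies on no hypersurface of degree $d$. It has degree $n$, so it is independent. It contains $Z^\sharp$ for some $Z\in H_\lambda$, and semicontinuity completes the proof. ∎

## 7. Proof of the Corollary

Let $1\le t-\ell\le m$. By part (1), $\dim\Sigma_\lambda>\dim\sigma_{t-1}$. So a general $p\in\Sigma_\lambda$ has border rank $t$.

Suppose it has rank $t$. Let $\hat X$ be the affine cone over $X$ with the origin removed. Then some irreducible $\Gamma\subset\hat X^t$ dominates the cone over $\Sigma_\lambda$ under the sum map, and $\operatorname{codim}\Gamma\le t-\ell\le m$. At a general point $(v_1,\dots,v_t)$, the tangent space of $\Gamma$ therefore meets each $(m+1)$-dimensional factor $T_{v_i}\hat X$ nontrivially.

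Write $p=[\sum v_i]\in\langle Z\rangle$ with $Z\in H_\lambda$ general, and let $p_i\in\mathbb P^m$ correspond to $v_i$. By Lemma 1, $T_{v_i}\hat X\cap U(Z)^\perp\neq0$. That is, the double point $2p_i$ imposes dependent conditions on $U(Z)$.

By part (1) in degree $d-2$ and (Reg), $\mathcal I_{Z^\sharp}(d-1)$ is globally generated. Multiplying by linear forms shows that every double point disjoint from $Z$ imposes independent conditions on $U(Z)$. So the $t$ distinct points $p_i$ lie in the support of $Z$, which has only $\ell<t$ points. This contradiction shows that $p\in\sigma_t^\dagger$.

Finally, $\sigma_t^\dagger\subset\Sigma_{(2,1^{t-2})}$, because $(2,1^{t-2})$ refines every partition other than $(1^t)$. We have just shown that this inclusion is dense. ∎

**Remark.** Theorem 1(e) of [BB] asserts that the non-curvilinear part of $\sigma_t\setminus\sigma_{t-1}$ has codimension at least 3. We have not extended this assertion, because it fails as stated. Take $m=7$, $t=16$ and $d\ge33$.

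The local Gorenstein subschemes with Hilbert function $(1,7,7,1)$ are smoothable [BCR, Corollary 3.8]. They form a family of dimension $7+(120-16)=111$, given by the support and a dual cubic polynomial modulo units. A general point of the span of such a scheme lies in the span of no other scheme of length $\le16$, since $32\le d+1$. These points therefore form a set of dimension $111+15=126$, while $\dim\sigma_{16}=127$.
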